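\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
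\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Dominant topological degree and nilmanifolds]{Endomorphisms of dominant topological degree\\ and complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic endomorphisms of dominant topological degree on compact complex spaces which need not be K\"ahler. A manifold with such an endomorphism has virtually nilpotent fundamental group and pseudo-effective anticanonical bundle. If its canonical bundle is pseudo-effective, or if it is aspherical, then it is a complex infra-nilmanifold and the endomorphism is affine.

We also prove a non-K\"ahler form of the Nakayama--Zhang conjecture for normal spaces and orbifolds with finite regional fundamental groups: every quasi-\'etale endomorphism of dominant topological degree is a finite quotient of an affine expanding map of a complex nilmanifold.
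\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Which compact complex spaces admit a holomorphic self-map that stretches every direction, at least on average? Dynamical degrees make this question precise. Let $X$ be a connected normal compact complex space of dimension $n\geq1$ with a Hermitian form $\omega$, and let $f\colon X\to X$ be an endomorphism, by which we mean a surjective holomorphic map. The numbers
\[
d_q(f)=\limsup_{m\to\infty}\Big(\int_X (f^m)^*\omega^q\wedge\omega^{n-q}\Big)^{1/m}
\]
do not depend on $\omega$, and $d_n(f)$ is the topological degree. We say that $f$ has \emph{dominant topological degree} if $d_n(f)>d_{n-1}(f)$. Polarised endomorphisms have this property. On a K\"ahler manifold it is equivalent to $f$ being int-amplified.

\subsection*{Torus quotients and the non-K\"ahler problem}

Fakhruddin showed that a projective manifold of non-negative Kodaira dimension with a polarised endomorphism is an \'etale quotient of an abelian variety \cite{Fak}. Nakayama and Zhang conjectured a singular version, which they reduced to endomorphisms that are \'etale in codimension one on varieties with canonical singularities \cite{NZ}. Their conjecture was proved by Greb, Kebekus and Peternell \cite[Theorem~1.21]{GKP}. It was later extended to int-amplified endomorphisms \cite{Men} and to the K\"ahler category \cite{Zho,MZ}.

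These results rely on the characterisation of torus quotients by Chern classes, which has no counterpart for general compact complex manifolds. Their conclusion also fails there, already for Kodaira surfaces. The problem is therefore to identify the spaces that replace torus quotients when the K\"ahler hypothesis is dropped.

Two earlier works are closest to this problem. Vu extended the ergodic theory of maps of dominant topological degree \cite{Gue,DS} to non-K\"ahler manifolds and gave many examples \cite{Vu}. J.~Zhang recently proved that a \emph{uniformly expanding} holomorphic map of a compact complex manifold is an affine map of a complex infra-nilmanifold \cite{Zha}. In the uniformly expanding case the topological type is known beforehand, by work of Shub, Franks and Gromov \cite{Shu,Fra,Gro}. The inequality $d_n>d_{n-1}$, on the other hand, is only an integral condition. It allows ramification, and it gives no a priori pointwise bound.

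\subsection*{Compact complex manifolds}

Our first result solves the problem for manifolds. For a Gauduchon metric $\omega$, that is, a Hermitian metric with $\partial\bar\partial\omega^{n-1}=0$, we write $\deg_\omega K_X=\int_X c_1^{BC}(K_X)\wedge\omega^{n-1}$. The rank of a virtually nilpotent group is its Hirsch length.

\begin{thmA}[Theorem \ref{thm:manifolds}]
Let $f$ be an endomorphism of dominant topological degree of a connected compact complex manifold $X$ of dimension $n$. Then $\pi_1(X)$ is virtually nilpotent, $-K_X$ is pseudo-effective, and exactly one of the following holds.
\begin{enumerate}
\item The map $f$ is \'etale, $X$ is a complex infra-nilmanifold, and $f$ is affine and expanding.
\item The map $f$ is ramified, $\deg_\omega K_X<0$ for every Gauduchon metric $\omega$, the manifold $X$ is not aspherical, and $\pi_1(X)$ has rank at most $2n-2$.
\end{enumerate}
\end{thmA}

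\begin{corB}[Corollary \ref{cor:criteria}]
In Theorem A, case \textup{(i)} holds as soon as $K_X$ is pseudo-effective, or $X$ is aspherical, or $X$ contains no divisor. Moreover $b_1(X)\leq 2n$, with equality if and only if $X$ is a complex torus.
\end{corB}

The bound on the rank is sharp, and the hypothesis cannot be relaxed to $d_n\geq d_{n-1}$. Examples are given in Section \ref{sect:examples}. We do not classify the manifolds in case (ii).

\subsection*{Normal spaces and orbifolds}

The method also works on singular spaces, and with orbifold multiplicities $\nu$ along divisors. We need to assume that the regional orbifold fundamental groups are finite. This holds for quotient singularities, and for algebraic klt singularities by a theorem of Braun \cite{Bra}. We do not know whether the assumption can be removed.

\begin{thmC}[Theorem \ref{thm:singular}]
Let $(X,\nu)$ be a compact orbifold pair with finite regional fundamental groups, and let $f$ be a quasi-\'etale endomorphism of $(X,\nu)$ of dominant topological degree. Then $(X,\nu)$ is the quotient of a complex nilmanifold by a finite group of affine automorphisms, and $f$ is induced by an affine expanding map.
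\end{thmC}

For trivial $\nu$ this is the non-K\"ahler analogue of the theorem of Greb, Kebekus and Peternell. For general $\nu$ it describes the corresponding Latt\`es maps.

\subsection*{Methods}

The degree inequality says that the inverse branches of $f^m$ have exponentially small energy on average, as is familiar from \cite{BD,Gue,DS,Vu}. We first use this to run an averaged version of Franks' growth argument \cite{Fra}. Gromov's theorem then produces a nilpotent Lie group $N$.

In the unramified case, we next turn small energy into uniform contraction for one well-chosen branch. Here we use a lemma of Sibony--Wong type \cite{SW}, as Dinh and Sibony do for projective space \cite{DS}. The compact operator method of Ornea and Verbitsky \cite{OV} linearises this contraction, and a growth estimate shows that the deck transformations become linear in the same embedding. Finally we pass from the lattice to $N$ by Zariski density. Wehler combines polynomial growth and Zariski density in a similar way to prove that holomorphic maps between complex nilmanifolds are affine \cite{Weh}, and we use his theorem in the last step. The result of \cite{Zha} is not used, and is contained in Theorem A.

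\part*{Part I: General theory}

\section{Preliminaries}

In this section we fix the terminology and record the basic energy estimate.

\subsection{Complex nilmanifolds}\label{subsect:nil}

We use three results of Malcev \cite[Chapter~II]{Rag}.
\begin{itemize}
\item A finitely generated torsion-free nilpotent group $\Gamma$ is a lattice in a unique simply connected nilpotent real Lie group $N$.
\item A homomorphism from $\Gamma$ to a simply connected nilpotent Lie group extends uniquely to $N$, and the extension is polynomial in exponential coordinates.
\item A polynomial on $N$ which vanishes on $\Gamma$ is zero.
\end{itemize}

Let $J$ be a left-invariant complex structure on $N$. The quotient $(\Gamma\backslash N,J)$ is a \emph{complex nilmanifold}. We write $\Aff(N,J)$ for the group of maps $u\mapsto c\,\Phi(u)$, where $c\in N$ and $\Phi$ is an automorphism of $N$ preserving $J$. Such a map is \emph{expanding} if all eigenvalues of $\Phi$ on the Lie algebra $\fn$ have modulus greater than one. A subgroup $\Pi\subset\Aff(N,J)$ is \emph{crystallographic} if it contains a lattice of left translations with finite index. If $\Pi$ also acts freely, then $\Pi\backslash N$ is a \emph{complex infra-nilmanifold}.

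\begin{thm}[{\cite[Theorem~A]{Weh}}]\label{thm:wehler}
Every holomorphic map $(\Gamma\backslash N,J)\to(\Gamma'\backslash N',J')$ between complex nilmanifolds has a lift which is a group homomorphism $N\to N'$ followed by a right translation.
\end{thm}

A right translation is the composition of a left translation and an inner automorphism. Hence every biholomorphic lift of a holomorphic self-map of $(\Gamma\backslash N,J)$ lies in $\Aff(N,J)$.

\subsection{Covering systems}\label{subsect:systems}

The following notion lets us treat manifolds and orbifolds together.

\begin{defin}
A \emph{covering system} $(Y,\Pi,F)$ consists of a connected normal complex space $Y$ of dimension $n\geq1$, a group $\Pi$ of biholomorphisms of $Y$ acting properly discontinuously and cocompactly, and a holomorphic map $F\colon Y\to Y$, such that
\begin{enumerate}
\item there is an endomorphism $\varphi$ of $\Pi$ with $F\circ\gamma=\varphi(\gamma)\circ F$ for all $\gamma\in\Pi$;
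\item the induced map $f$ of $X=\Pi\backslash Y$ is an endomorphism of dominant topological degree.
\end{enumerate}
\end{defin}

The main example is the universal cover of a manifold together with a lift of $f$. We fix a covering system for the rest of Part I. The group $\Pi$ is finitely generated, since it acts properly and cocompactly on a connected space. We write $\pi\colon Y\to X$ for the projection and $d$ for the degree of $f$. We also fix a distance inducing the topology of $X$, and a Hermitian form $\omega$ on $X$. By definition, $\omega$ is locally the restriction of a Hermitian form under an embedding into some $\C^l$.

Each point $x\in X$ has arbitrarily small neighbourhoods $V$ for which the connected components of $\pi^{-1}(V)$ are permuted transitively by $\Pi$ and have finite stabilisers. We call these components the \emph{sheets} over $V$. They shrink to the points of $\pi^{-1}(x)$ as $V$ shrinks. Given a finite cover of $X$ by such sets, compactness yields a \emph{Lebesgue length} $\rho>0$: for each $x\in X$, one member of the cover contains all paths of length at most $\rho$ starting at $x$.

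\subsection{The energy of inverse branches}

Let $U\subset X$ be the image of the set of smooth points of $Y$ with trivial stabiliser. It is a manifold, and its complement is a proper analytic subset. For $m\geq1$ choose a dense Zariski open subset $U_m\subset U$ over which $f^m$ is an unramified covering, and such that $f^{-m}(U_m)\subset U$. For $x\in U_m$ we set
\[
E_m(x)=d^{-m}\sum_{f^m(z)=x}\big\|(D_zf^m)^{-1}\big\|^2,
\]
with the Hilbert--Schmidt norm. Diagonalising $(f^m)^*\omega$ with respect to $\omega$ gives
\[
n\,\omega\wedge(f^m)^*\omega^{n-1}=\|(Df^m)^{-1}\|^2\,(f^m)^*\omega^n .
\]
Fix $0<\theta<1$ with $d_{n-1}(f)<\theta^2d$. A change of variables yields
\begin{equation}\label{eq:energy}
\int_{U_m}E_m\,\omega^n=n\,d^{-m}\int_X\omega\wedge(f^m)^*\omega^{n-1}\leq C\theta^{2m}.
\end{equation}
Here and below, $C$ denotes a constant independent of $m$.

\section{The covering group}

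We now show that $\Pi$ is virtually nilpotent, and that $F$ is modelled at large scale on an expanding automorphism. The map $F$ may be ramified throughout this section.

\subsection{Polynomial growth}

\begin{lem}\label{lem:short}
Let $\gamma_1,\dots,\gamma_r\in\Pi$. There is a constant $C$ with the following property. For every $m$ there are a point $y\in\pi^{-1}(U_m)$ and smooth paths $c_i$ in $\pi^{-1}(U_m)$ from $y$ to $\gamma_iy$, such that the $d^m$ lifts of each loop $\pi\circ c_i$ under $f^m$ have total length at most $C\theta^md^m$.
\end{lem}

\begin{proof}
The manifold $\pi^{-1}(U)$ is connected. Choose in it a point $y_0$ and smooth paths from $y_0$ to $\gamma_iy_0$, and let $a_i\colon[0,1]\to U$ be their projections. Choose finitely many compactly supported smooth vector fields $v_j$ on $U$ which span the real tangent spaces along these loops. Let $\psi_t$ be the time-one map of $\sum t_jv_j$. It lifts to a $\Pi$-equivariant diffeomorphism of $\pi^{-1}(U)$.

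For $t$ in a small closed ball $Q$, all the maps $t\mapsto\psi_t(a_i(s))$ are submersions. They therefore push the Lebesgue measure of $Q$ to measures bounded by $C\omega^n$, uniformly in $s$. By \eqref{eq:energy},
\[
\int_Q\sum_i\int_0^1E_m\big(\psi_t(a_i(s))\big)\,ds\,dt\leq C\theta^{2m}.
\]
The set $U\setminus U_m$ is a countable union of submanifolds of real codimension at least two, so the loops $\psi_t\circ a_i$ avoid it for almost every $t$. We can thus choose $t$ such that these loops lie in $U_m$ and the inner integrals are at most $C\theta^{2m}$. Let $y$ and $c_i$ be the corresponding perturbed point and paths.

The speed of $\pi\circ c_i$ is bounded independently of $m$. At each time $s$, its lifts pass once through each point of the fibre of $f^m$ over $\pi(c_i(s))$. By the Cauchy--Schwarz inequality, their total length is at most
\[
Cd^m\int_0^1E_m(\pi(c_i(s)))^{1/2}\,ds\leq C\theta^md^m.\qedhere
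\]
\end{proof}

\begin{prop}\label{prop:growth}
The group $\Pi$ is virtually nilpotent.
\end{prop}

\begin{proof}
Cover $X$ by finitely many open sets as in Section \ref{subsect:systems}. Let $\rho$ be a Lebesgue length, and let $M$ be such that $\pi$ is at most $M$-to-one on each sheet. We apply Lemma \ref{lem:short} to a symmetric generating set. Let $v(L)$ be the number of elements of word length at most $L$, and let $m\geq1$ be minimal with $CL\theta^m\leq\rho/2$.

Write each of these $v(L)$ elements $\gamma$ as a word of length at most $L$. Concatenating translates of the $c_i$ gives a path $c_\gamma$ from $y$ to $\gamma y$. For $x$ in the fibre $\Sigma=f^{-m}(\pi(y))$, let $\ell(\gamma,x)$ be the length of the lift of $\pi\circ c_\gamma$ which starts at $x$. Lifting a loop permutes $\Sigma$, so
\[
\sum_{x\in\Sigma}\ell(\gamma,x)\leq LC\theta^md^m\leq\tfrac12\rho\, d^m .
\]
For each $\gamma$ we thus have $\ell(\gamma,x)\leq\rho$ for at least half of the points $x$. Hence there is one point $x$ such that $\ell(\gamma,x)\leq\rho$ for at least $v(L)/2$ elements $\gamma$.

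Choose $\tilde x\in\pi^{-1}(x)$ and write $F^m(\tilde x)=\sigma y$ with $\sigma\in\Pi$. Lift each of these short paths to $Y$, starting at $\tilde x$, and call its endpoint $\tilde x_\gamma$. The image of this lift under $F^m$ is $\sigma c_\gamma$. Therefore $F^m(\tilde x_\gamma)=\sigma\gamma y$, and the points $\tilde x_\gamma$ are distinct. They all lie in one sheet and project to $\Sigma$. It follows that
\[
v(L)\leq2Md^m\leq C'L^{\log d/\log(1/\theta)}.
\]
By Gromov's theorem \cite{Gro}, a finitely generated group of polynomial growth is virtually nilpotent.
\end{proof}

\subsection{The expanding model}

Let $\Pi^k$ be the subgroup generated by all $k$-th powers. It is preserved by every endomorphism of $\Pi$. It has finite index, because a finitely generated virtually nilpotent torsion group is finite. Moreover, every subgroup of finite index contains some $\Pi^k$.

We may therefore fix $\Gamma=\Pi^k$ torsion-free and nilpotent. It acts freely on $Y$. We write $X'=\Gamma\backslash Y$, and $f'$ for the endomorphism of $X'$ induced by $F$, which again has degree $d$. Let $N$ be the simply connected nilpotent Lie group containing $\Gamma$ as a lattice. The extension of $\varphi|_\Gamma$ to $N$ is also denoted by $\varphi$.

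\begin{prop}\label{prop:model}
The map $\varphi$ is an expanding automorphism of $N$. There is a proper continuous $\Gamma$-equivariant map $h\colon Y\to N$ with $h\circ F=\varphi\circ h$.
\end{prop}

\begin{proof}
Since $\Gamma\backslash N$ is a classifying space for $\Gamma$, there is a continuous $\Gamma$-equivariant map $q\colon Y\to N$.

Let $a$ be an eigenvalue of $\varphi$ on $\fn/[\fn,\fn]$. There are a homomorphism $\chi\colon N\to\C$ with $\chi\circ\varphi=a\chi$ and an element $\gamma\in\Gamma$ with $\chi(\gamma)\neq0$. The increments of $u=\chi\circ q$ along lifted paths define a class $[\chi]\in H^1(X',\C)$, and $f'^*[\chi]=a[\chi]$.

Let $\eps>0$. As $\Gamma$ has finite index in $\Pi$, we can cover $X$ by finitely many open sets such that $u$ varies by at most $\eps$ on every sheet. Cutting a path $c$ in $\pi^{-1}(U)$ into short pieces, we obtain
\begin{equation}\label{eq:osc}
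|u(c(1))-u(c(0))|\leq\eps+C_\eps\length(\pi\circ c).
\end{equation}
Apply Lemma \ref{lem:short} to $\gamma$, and let $c'$ be the resulting loop in $X'$. The sum $b$ of its $d^m$ lifts under $f'^m$ is a cycle with $(f'^m)_*b=d^mc'$. These lifts project to lifts under $f^m$, each of which occurs at most $[\Pi:\Gamma]$ times. Hence \eqref{eq:osc} gives
\[
d^m|\chi(\gamma)|=|a|^m\,|\langle[\chi],b\rangle|\leq|a|^md^m(\eps+C'_\eps\theta^m).
\]
If $|a|\leq1$, we get $\chi(\gamma)=0$ by letting $m\to\infty$ and then $\eps\to0$. So $|a|>1$. Every eigenvalue of $\varphi$ on $\fn$ is a product of such numbers $a$, which proves the first claim.

The second claim follows by Franks' construction \cite{Fra}. Choose a left-invariant Riemannian metric on $N$ for which $\varphi^{-1}$ is a strict contraction. The distance between $q(F(y))$ and $\varphi(q(y))$ is a $\Gamma$-invariant function of $y$, so it is bounded. Therefore the maps $\varphi^{-k}\circ q\circ F^k$ converge uniformly. Their limit $h$ is equivariant and satisfies $h\circ F=\varphi\circ h$. It is proper because $\Gamma$ acts cocompactly on $Y$ and properly on $N$.
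\end{proof}

We keep this metric on $N$, and write $B_R$ for the open ball of radius $R$ about the identity.

\section{Uniformisation}

This section is devoted to the following statement, from which our classification results will be deduced.

\begin{thm}\label{thm:uniform}
Let $(Y,\Pi,F)$ be a covering system in which $F$ is biholomorphic. Then $Y$ is biholomorphic to $N$ with a left-invariant complex structure $J$. Under this identification, $\Pi$ is a crystallographic subgroup of $\Aff(N,J)$ and $F$ is an expanding element of $\Aff(N,J)$.
\end{thm}

Note that $Y$ is assumed neither smooth nor simply connected. The proof has four steps.

\emph{Step 1}: holomorphic maps from $Y$ to $X$ of small energy are almost constant.

\emph{Step 2}: some inverse branch $g$ contracts all of $Y$ to a point.

\emph{Step 3}: the functions of controlled growth under $g^{-1}$ embed $Y$ as an affine variety on which $\Gamma$ acts linearly.

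\emph{Step 4}: the action of a subgroup of finite index extends to a simply transitive action of $N$.

\subsection{Step 1}

We start with a standard fact about the unit disc $\Delta$ (cf.\ \cite{BD}).

\begin{lem}\label{lem:disc}
If $v_m\colon\Delta\to X$ are holomorphic and $\int_\Delta v_m^*\omega\to0$, then $\diam v_m(\frac12\overline\Delta)\to0$.
\end{lem}

\begin{proof}
By the length--area inequality there are radii $r_m\in(\frac12,1)$ such that the length of $v_m(r_m\partial\Delta)$ tends to zero. Fix $\delta>0$, and suppose that a point $x\in v_m(r_m\Delta)$ has distance at least $\delta$ from this curve. Then $v_m|_{r_m\Delta}$ is proper over the ball of radius $\delta$ about $x$. Its image there is a closed analytic curve through $x$. By Lelong's inequality and the compactness of $X$, the area of such a curve has a positive lower bound depending only on $\delta$. This is impossible for large $m$.
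\end{proof}

We also need an inequality for polynomials (cf.\ \cite{SW}). There is a constant $\kappa\in(0,1)$, depending only on $n$, such that
\begin{equation}\label{eq:SW}
\sup_S|P|\geq\kappa^k\sup_{S^{2n-1}}|P|
\end{equation}
for every homogeneous polynomial $P$ of degree $k$ on $\C^n$ and every subset $S\subset S^{2n-1}$ of normalised measure at least $\frac12$. Indeed, for $k\geq1$ and $P\neq0$, the function $\frac1k\log(|P|/\sup|P|)$ on the sphere descends to an $\omega_{FS}$-plurisubharmonic function on $\mathbb P^{n-1}$ with supremum zero. The means of such functions are uniformly bounded below.

\begin{prop}\label{prop:collapse}
Let $Y'\subset Y$ be open and connected, and let $u_m\colon Y'\to X$ be holomorphic maps with
\[
\int_{Y'}u_m^*\omega\wedge\pi^*\omega^{n-1}\longrightarrow0 .
\]
Then a subsequence converges locally uniformly to a constant.
\end{prop}

\begin{proof}
We treat three kinds of points in turn.

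\emph{Points over $U$.} Near such a point $\pi^*\omega$ is a Hermitian metric. Choose a relatively compact coordinate ball of radius $2$ centred at the point. On it, the Euclidean trace $e_m$ of $u_m^*\omega$ tends to zero in $L^1$. The function $|z|^{2-2n}$ is locally integrable, so by Fubini's theorem there are points $y_m$ with $|y_m|<\kappa/8$ and
\[
\int_{|z|<1}e_m(y_m+z)\,|z|^{2-2n}\,dz\longrightarrow0 .
\]
Up to a constant, this integral bounds the mean over $\xi\in S^{2n-1}$ of the areas of the discs $\zeta\mapsto u_m(y_m+\zeta\xi)$. So these areas tend to zero uniformly for $\xi$ in some sets $S_m$ of measure at least $\frac12$.

Pass to a subsequence with $u_m(y_m)\to x$. Embed a neighbourhood $V$ of $x$ as a closed analytic subset of a ball in $\C^l$, with $x=0$. By Lemma \ref{lem:disc} there are $\eps_m\to0$ such that, for large $m$, the point $u_m(y_m+\zeta\xi)$ lies in $V$ and has norm at most $\eps_m$ whenever $|\zeta|\leq\frac12$ and $\xi\in S_m$.

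Let $\sum_kP_k(z)$ be the homogeneous expansion at $z=0$ of a coordinate of $u_m(y_m+z)$. Cauchy's estimate gives $|P_k|\leq\eps_m2^k$ on $S_m$. By \eqref{eq:SW} we get $|P_k|\leq\eps_m(2/\kappa)^k$ on the whole sphere. Hence the series converges for $|z|<\kappa/4$ and is bounded there by $2\eps_m$. For large $m$, the identity theorem shows that these series define a map to $V$, and that this map equals $u_m(y_m+\cdot)$. Thus $u_m\to x$ uniformly on the ball of radius $\kappa/8$.

The set $Y'\cap\pi^{-1}(U)$ is connected, because $Y'$ is normal and connected. By a diagonal argument we may assume that $u_m\to x$ locally uniformly on this set.

\emph{Points in codimension one.} Outside an analytic subset $A\subset Y'$ of codimension at least two, each remaining point is smooth and its stabiliser is generated by a reflection. Near such a point there are coordinates $(z,w)$ on a neighbourhood of $\overline\Delta\times\overline\Delta^{n-1}$ in which $\pi(z,w)=(z^e,w)$, and $\{z\neq0\}$ lies over $U$. The form $\pi^*\omega$ dominates a positive multiple of $i\partial\bar\partial|w|^2$. So there are $w_m\in\Delta^{n-1}$ such that the area of the disc $u_m(\cdot,w_m)$ tends to zero.

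We know that $u_m\to x$ uniformly on $\{\frac14\leq|z|\leq\frac12\}\times\overline\Delta^{n-1}$. By Lemma \ref{lem:disc}, for large $m$ the map $u_m$ also sends a neighbourhood of $\frac12\overline\Delta\times\{w_m\}$ into $V$. The two sets together contain a Hartogs figure. The coordinates of $u_m$ extend from this figure to $\frac12\Delta\times\Delta^{n-1}$, and the extensions tend to zero by the maximum principle. As before, they represent $u_m$. So $u_m\to x$ locally uniformly on $Y'\setminus A$.

\emph{Points of $A$.} By local parametrisation, a point of $A$ has a neighbourhood $O\Subset Y'$ with a finite map $p\colon O\to B'\times B''$ onto a product of balls in $\C^2\times\C^{n-2}$, such that the closure of $p^{-1}((B'\setminus\frac12B')\times B'')$ does not meet $A$. Let $V_\eps$ be the intersection of $V$ with the ball of radius $\eps$. For large $m$, the map $u_m$ sends this closure into $V_\eps$.

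For $w\in B''$, the slice $Z=p^{-1}(B'\times\{w\})$ is a Stein space of pure dimension two. Its open subset $Z\cap u_m^{-1}(V_\eps)$ is Stein, being isomorphic to a closed analytic subset of $Z\times V_\eps$. The complement of this subset in $Z$ is compact. By Hartogs' theorem for normal Stein spaces of dimension at least two \cite{Ros}, the complement of a non-empty compact set in such a space is never Stein. Applying this to the normalisation of $Z$, we find that $u_m(Z)\subset V_\eps$. Thus $u_m(O)\subset V_\eps$ for large $m$.
\end{proof}

\subsection{Step 2}

From now on $F$ is biholomorphic.

\begin{prop}\label{prop:contraction}
There are $m\geq1$ and $\sigma,\sigma'\in\Gamma$ such that the automorphism $g=\sigma'F^{-m}\sigma$ has a fixed point $p$, and $g^k\to p$ locally uniformly on $Y$. Moreover, $p$ has a neighbourhood $D$, isomorphic to a closed analytic subset of a ball, with $g(D)\Subset D$.
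\end{prop}

\begin{proof}
Choose $R>1$ with $\Gamma B_{R-1}=N$, and a connected open set $Y'\Subset Y$ containing $h^{-1}(\overline B_R)$. The map $u_{m,\sigma}=\pi F^{-m}\sigma$ depends only on the coset $\varphi^m(\Pi)\sigma$. For $y\in\pi^{-1}(U_m)$, the points $u_{m,\sigma}(y)$ run once through $f^{-m}(\pi(y))$ as $\sigma$ runs through representatives of these cosets in $\Pi$. So there are $d^m$ cosets, and
\[
n\sum_\sigma u_{m,\sigma}^*\omega\wedge\pi^*\omega^{n-1}=d^m\,\pi^*(E_m\omega^n).
\]
At least $d^m/[\Pi:\Gamma]$ of the cosets meet $\Gamma$, and the fibres of $\pi|_{Y'}$ have bounded cardinality. By \eqref{eq:energy}, we can choose $\sigma_m\in\Gamma$ such that the maps $u_{m,\sigma_m}$ satisfy the hypothesis of Proposition \ref{prop:collapse}.

Fix $y_0\in Y'$, and choose $\sigma'_m\in\Gamma$ such that $g_m=\sigma_m'F^{-m}\sigma_m$ sends $y_0$ into $h^{-1}(B_{R-1})$. Along a subsequence, $g_m(y_0)$ tends to a point $y_\infty\in h^{-1}(B_R)$ and $\pi\circ g_m$ tends to the constant $\pi(y_\infty)$. A connected set lying over a small neighbourhood of $\pi(y_\infty)$ is contained in one sheet. So $g_m\to y_\infty$ locally uniformly on $Y'$.

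Embed a neighbourhood $D\subset h^{-1}(B_R)$ of $y_\infty$ as a closed analytic subset of the unit ball $\B\subset\C^l$, with $y_\infty=0$. By Cartan's Theorem B and the open mapping theorem, every bounded $w\in\cO(D)$ has an extension $\tilde w\in\cO(\B)$ with
\begin{equation}\label{eq:extension}
\sup_{\frac12\B}|\tilde w|\leq C\sup_D|w|.
\end{equation}
We apply this to the coordinates of $g_m$. For a large $m$ in the subsequence, $g=g_m$ maps $h^{-1}(\overline B_R)$ into $D\cap\frac18\B$ and is $\frac12$-Lipschitz on the compact set $D\cap\frac14\overline\B$. So $g$ has a fixed point $p$, which attracts $h^{-1}(\overline B_R)$ uniformly.

Finally, we have $h\circ g=G\circ h$, where $G(u)=\sigma'_m\varphi^{-m}(\sigma_mu)$. The map $G$ is a strict contraction of $N$, and its fixed point is $h(p)\in B_R$. Hence every compact subset of $Y$ is mapped into $h^{-1}(B_R)$ by some iterate of $g$. This proves the proposition.
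\end{proof}

\subsection{Step 3}

For $b>1$ we consider the space
\[
W=\Big\{w\in\cO(Y)\ \Big|\ \sup_K|w\circ g^{-k}|=O(b^k)\text{ as }k\to\infty,\text{ for every compact }K\subset Y\Big\}.
\]
When $g$ is a homothety of $\C^n$, it consists of the polynomials up to a given degree. The next lemma replaces Liouville's theorem and the Poincar\'e--Dulac theorem on the possibly singular space $Y$. Its proof follows the method of \cite{OV}.

\begin{lem}\label{lem:embedding}
For suitable $b$ the space $W$ is finite-dimensional, and the evaluation map $Y\to W^*$ is a closed embedding onto an algebraic subvariety.
\end{lem}

\begin{proof}
Let $\cB$ be the Banach space of bounded holomorphic functions on $D$. By Montel's theorem, the operator $Tw=w\circ g$ on $\cB$ is compact. The jet map $\cB\to\cO_{Y,p}/\fm_p^2$ is surjective, and it is continuous by \eqref{eq:extension}. On its target $T$ induces an invertible operator. Choose $b$ such that the eigenvalues of this operator have modulus greater than $1/b$, and no eigenvalue of $T$ has modulus $1/b$.

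By Riesz theory there is an invariant decomposition $\cB=\cB_+\oplus\cB_-$. Here $\cB_+$ is finite-dimensional with eigenvalues of modulus greater than $1/b$, and the spectral radius on $\cB_-$ is less than $1/b$.

We claim that restriction to $D$ identifies $W$ with $\cB_+$. An element $w\in\cB_+$ extends to $Y$ by the formula $w(y)=(T^{-k}w)(g^k(y))$ for large $k$. The extension lies in $W$, because $T^{-k}$ has norm $O(b^k)$ on $\cB_+$. Conversely, if $w\in W$, then $w|_D=T^kw_k$ with $\|w_k\|=O(b^k)$. Letting $k\to\infty$ shows that the component of $w|_D$ in $\cB_-$ vanishes. As $Y$ is irreducible, restriction is injective, and the claim follows.

Write $W=\C\oplus W_0$, where $W_0$ consists of the functions vanishing at $p$. It suffices to study the evaluation map $\iota\colon Y\to W_0^*$. We have $\iota\circ g=L\circ\iota$ for an invertible linear map $L$, and $L^k\to0$ because $g^k\to p$.

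The jet map vanishes on $\cB_-$, so $W_0$ maps onto $\fm_p/\fm_p^2$. Thus $\iota$ is an embedding near $p$. By equivariance it is an injective immersion on all of $Y$. Let $K$ be a compact neighbourhood of $p$, and let $K'$ be the closure of $g^{-1}(K)\setminus K$. The sets $g^{-k}(K')$ with $k\geq0$ cover $Y\setminus K$. Their images $L^{-k}\iota(K')$ tend to infinity, since $0\notin\iota(K')$. So $\iota$ is proper.

It remains to see that $\iota(Y)$ is algebraic. Let $I$ be its ideal in the local ring of $W_0^*$ at $0$, whose maximal ideal we call $\fm$. As $L$ is a contraction, each generalised eigenspace of $L^*$ on the polynomial ring is finite-dimensional. Hence every germ has a well-defined polynomial component in each of these eigenspaces. The subspaces $(I+\fm^r)/\fm^r$ are invariant, so the components of a germ in $I$ lie in $\bigcap_r(I+\fm^r)=I$.

Let $I'$ be the ideal generated by the polynomials in $I$. We have shown that $I\subset I'+\fm^r$ for all $r$, so $I=I'$ by Krull's theorem. Thus $\iota(Y)$ agrees with its Zariski closure near $0$. Both sets are invariant under $L^{\pm1}$, so they are equal.
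\end{proof}

\begin{lem}\label{lem:unipotent}
The space $W$ is $\Gamma$-invariant, and a subgroup of finite index of $\Gamma$ acts on it unipotently.
\end{lem}

\begin{proof}
The iterates of the contraction $G$ have the form $G^k(u)=c_k\varphi^{-mk}(u)$, and the sequence $c_k=G^k(1)$ converges. For $\gamma\in\Gamma$ we obtain
\[
h\big(g^k\gamma g^{-k}(y)\big)=c_k\,\varphi^{-mk}(\gamma)\,c_k^{-1}\,h(y).
\]
Since $h$ is proper, the maps $g^k\gamma g^{-k}$ with $k\geq0$ send a given compact set into one fixed compact set. Now the identity
\[
(w\circ\gamma)\circ g^{-k}=(w\circ g^{-k})\circ(g^k\gamma g^{-k})
\]
shows that $w\circ\gamma\in W$ for all $w\in W$.

Let $\tau$ be the resulting representation on $W$ of the group generated by $\Gamma$ and $g$. The formula $\psi(\gamma)=g^{-1}\gamma g$ defines an endomorphism of $\Gamma$. It differs from $\varphi^m$ by an inner automorphism, so its extension to $N$ is expanding. Let $H$ be the identity component of the Zariski closure of $\tau(\Gamma)$, and put $\Gamma_0=\Gamma\cap\tau^{-1}(H)$. This subgroup has finite index, and $\psi(\Gamma_0)\subset\Gamma_0$.

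The connected nilpotent group $H$ can be triangularised. The representations $\tau\circ\psi$ and $\tau$ of $\Gamma_0$ are conjugate, so composition with $\psi$ permutes the finitely many diagonal characters of $\Gamma_0$. Some power $\psi^j$ therefore fixes each of them. But $\psi^j-1$ has finite cokernel on the abelianisation of $\Gamma_0$, because $\psi$ is expanding. So these characters have finite order, and their common kernel is the required subgroup.
\end{proof}

\subsection{Step 4}

Choose $\Gamma_1=\Pi^k\subset\Gamma$ acting unipotently on $W$, and identify $Y$ with its image in $W^*$. By Section \ref{subsect:nil}, the action of $\Gamma_1$ on $W^*$ extends to a polynomial representation of $N$. If $P$ is a polynomial vanishing on $Y$ and $y\in Y$, then $u\mapsto P(uy)$ is a polynomial on $N$ which vanishes on $\Gamma_1$. It is therefore zero. Since $Y$ is algebraic, $N$ preserves $Y$ and acts on it by biholomorphisms.

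The space $Y$ is contractible, because each compact subset is moved by a power of $g$ into a contractible neighbourhood of $p$. Hence the orbit map $u\mapsto up$ induces a homotopy equivalence
\[
\Gamma_1\backslash N\longrightarrow\Gamma_1\backslash Y .
\]
The target is an irreducible compact complex space of dimension $n$. Its top non-zero homology group is thus in degree $2n$ and is generated by the fundamental class. It follows that $\dim N=2n$ and that the image contains every smooth point. The image is compact, so the map is surjective.

Therefore $N$ acts transitively on $Y$, and in particular $Y$ is smooth. The orbit map is a covering of a simply connected manifold, hence a diffeomorphism. It pulls back the complex structure of $Y$ to a left-invariant complex structure $J$ on $N$, and $\Gamma_1$ acts by left translations.

The subgroup $\Gamma_1$ is normal in $\Pi$ and preserved by $\varphi$. So $F$ and the elements of $\Pi$ descend to holomorphic self-maps of $(\Gamma_1\backslash N,J)$. By Theorem \ref{thm:wehler} they lie in $\Aff(N,J)$. If $F(u)=c\,\Phi(u)$, then $\varphi(u)=c\,\Phi(u)c^{-1}$ on $\Gamma_1$, and hence on $N$. Inner automorphisms act trivially on the quotients of the lower central series, so $\Phi$ has the same eigenvalues as $\varphi$. This finishes the proof of Theorem \ref{thm:uniform}.\qed

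\part*{Part II: Applications}

\section{Compact complex manifolds}

Throughout this section, $X$ is a connected compact complex manifold of dimension $n$ with an endomorphism $f$ of dominant topological degree. We apply Part I to the universal cover $Y$, the group $\Pi=\pi_1(X)$ and a lift $F$ of $f$.

\begin{thm}\label{thm:manifolds}
The group $\pi_1(X)$ is virtually nilpotent, $-K_X$ is pseudo-effective, and exactly one of the following holds.
\begin{enumerate}
\item The map $f$ is \'etale, $X$ is a complex infra-nilmanifold, and $f$ is affine and expanding.
\item The map $f$ is ramified, $\deg_\omega K_X<0$ for every Gauduchon metric $\omega$, the manifold $X$ is not aspherical, and $\pi_1(X)$ has rank at most $2n-2$.
\end{enumerate}
\end{thm}

We do not assume that $f$ is finite, so we first deal with exceptional divisors.

\begin{lem}\label{lem:modification}
Suppose that an endomorphism of a connected compact complex manifold $M$ factors as a bimeromorphic morphism $\mu\colon M\to Z$ followed by an \'etale map $Z\to M$. Then $\mu$ is an isomorphism.
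\end{lem}

\begin{proof}
Let $n=\dim M$, and use rational homology. A map of non-zero degree between closed oriented manifolds is surjective on homology. So the endomorphism acts bijectively on $H_*(M)$, and $\mu_*$ is bijective too.

If $\mu$ is not an isomorphism, then its exceptional set $E$ is a non-empty divisor, and $\mu(E)$ has codimension at least two. Consider the exact sequence
\[
H_{2n-1}(M)\to H_{2n-1}(M,E)\to H_{2n-2}(E)\to H_{2n-2}(M).
\]
The second group equals $H_{2n-1}(Z,\mu(E))=H_{2n-1}(Z)$, so the first map is surjective. Thus the non-zero group $H_{2n-2}(E)$ injects into $H_{2n-2}(M)$. Its image is killed by $\mu_*$, which is a contradiction.
\end{proof}

\subsection{The canonical bundle}

The next statement is the Gauduchon version of a computation which is well known in the K\"ahler case \cite{Zho}.

\begin{prop}\label{prop:canonical}
For every Gauduchon metric $\omega$ we have $\deg_\omega K_X\leq0$. If equality holds, then $f$ is \'etale.
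\end{prop}

\begin{proof}
Let $R_m$ be the divisor of the Jacobian of $f^m$, so that $K_X=(f^m)^*K_X+R_m$. The chain rule gives $R_m\geq(f^{m-1})^*R_1$. Let $\alpha$ be a smooth form representing $c_1^{BC}(K_X)$. Pairing with the $\partial\bar\partial$-closed semipositive form $(f^m)^*\omega^{n-1}$, we obtain
\begin{align*}
\int_X\alpha\wedge(f^m)^*\omega^{n-1}&=d^m\deg_\omega K_X+\int_{R_m}(f^m)^*\omega^{n-1}\\
&\geq d^m\deg_\omega K_X+d^{m-1}\int_{R_1}f^*\omega^{n-1}.
\end{align*}
As $\alpha\leq C\omega$, the left-hand side is at most $C\theta^{2m}d^m$. Dividing by $d^m$ and letting $m\to\infty$ yields
\[
\deg_\omega K_X\leq-\frac1d\int_{R_1}f^*\omega^{n-1}\leq0 .
\]
If $\deg_\omega K_X=0$, then $f(R_1)$ has codimension at least two. By purity of the branch locus, the finite part of the Stein factorisation of $f$ is \'etale. We conclude by Lemma \ref{lem:modification}.
\end{proof}

\subsection{The rank of the fundamental group}

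\begin{prop}\label{prop:rank}
If $f$ is not \'etale, then $Y$ is not rationally acyclic and $\dim N\leq2n-2$.
\end{prop}

\begin{proof}
We again use rational homology, and show first that $H_*(Y)$ is finite-dimensional. By Proposition \ref{prop:model} the map $F$ is proper. It is holomorphic and generically a local isomorphism, so it has positive degree. Put $Y_R=h^{-1}(B_R)$, and let $I_R$ be the image of $H_*(Y_R)$ in $H_*(Y)$. This image is finite-dimensional, since $Y_R$ is relatively compact.

The proper map $F^k\colon F^{-k}(Y_R)\to Y_R$ has positive degree, so it is surjective on homology. For large $k$ we have
\[
F^{-k}(Y_R)=h^{-1}(\varphi^{-k}B_R)\subset Y_1.
\]
Hence $I_R\subset F^k_*I_1$ and $\dim I_R\leq\dim I_1$. The spaces $I_R$ increase to $H_*(Y)$, which proves the claim.

Let $r=\dim N$, let $s$ be the largest degree in which $Y$ has homology, and put $V=H_s(Y)$. Regard $V^*$ as a local system on $X'$. In the Cartan--Leray spectral sequence
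\[
E^2_{ij}=H_i\big(\Gamma,H_j(Y)\otimes V^*\big)\Longrightarrow H_{i+j}(X',V^*)
\]
the corner term $E^2_{rs}$ survives. By Poincar\'e duality on $\Gamma\backslash N$, it is the space of invariants in $V\otimes V^*$, which is non-zero. Thus $r+s\leq2n$. Since $Y$ is simply connected, $s\neq1$, and it remains to exclude $s=0$.

If $s=0$, then the map $X'\to\Gamma\backslash N$ induced by $h$ is a rational homology equivalence. It intertwines $f'$ and $\varphi$, so $d=[\Gamma:\varphi(\Gamma)]$. In the factorisation $X'\to\varphi(\Gamma)\backslash Y\to X'$ of $f'$, the first map therefore has degree one, and the second is \'etale. By Lemma \ref{lem:modification} the map $f'$ is \'etale. Then so is $f$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
The first assertion is Proposition \ref{prop:growth}. By Lamari's criterion \cite[Lemme~3.3]{Lam}, a line bundle is pseudo-effective if and only if it has non-negative degree for every Gauduchon metric. So the second assertion follows from Proposition \ref{prop:canonical}. If $f$ is \'etale, then $F$ is biholomorphic and Theorem \ref{thm:uniform} gives (i). Otherwise Propositions \ref{prop:canonical} and \ref{prop:rank} give (ii).
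\end{proof}

\begin{cor}\label{cor:criteria}
Case \textup{(i)} holds if $K_X$ is pseudo-effective, or $X$ is aspherical, or $X$ contains no divisor. Moreover $b_1(X)\leq2n$, with equality if and only if $X$ is a complex torus.
\end{cor}

\begin{proof}
Each of the three conditions excludes (ii). In both cases of the theorem we have $b_1(X)\leq b_1(\Gamma)\leq\dim N\leq2n$. Suppose that $b_1(X)=2n$. Then we are in case (i), the group $N$ is abelian, and the linear parts of $\Pi$ act trivially on $H^1(\Gamma,\mathbb R)=\fn^*$. So $\Pi$ consists of translations, and $X$ is a torus. The converse is clear.
\end{proof}

\begin{rem}
Vu leaves open whether $d_n>d_{n-1}$ implies $d_n>d_q$ for all $q<n$, and whether the equilibrium measure has entropy $\log d_n$ \cite[Section~1]{Vu}. Both statements hold for affine expanding maps. They therefore hold for endomorphisms of the manifolds satisfying one of the three conditions of Corollary \ref{cor:criteria}.
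\end{rem}

\section{Normal spaces and orbifolds}

An \emph{orbifold pair} $(X,\nu)$ is a connected normal compact complex space with a positive integer $\nu(D)$ for each prime divisor $D$, equal to one for all but finitely many $D$. Let $X^\circ$ be the complement in $X_{\mathrm{reg}}$ of the divisors with $\nu(D)>1$. For a connected open set $V\subset X$, let $\pi_1(V,\nu)$ be the quotient of $\pi_1(V\cap X^\circ)$ by the normal subgroup generated by the $\nu(D)$-th powers of all meridians around these divisors. The pair has \emph{finite regional fundamental groups} if every point has a connected neighbourhood $V$ with $\pi_1(V,\nu)$ finite.

A finite endomorphism $f$ of $X$ is \emph{quasi-\'etale} for $(X,\nu)$ if
\begin{equation}\label{eq:orbifold}
\nu(f(D))=e_f(D)\,\nu(D)
\end{equation}
for every prime divisor $D$, where $e_f(D)$ is the ramification index. For trivial $\nu$ this means that $f$ is \'etale in codimension one.

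\begin{thm}\label{thm:singular}
Let $(X,\nu)$ have finite regional fundamental groups, and let $f$ be a quasi-\'etale endomorphism of $(X,\nu)$ of dominant topological degree. Then $X\cong\Pi\backslash N$ for a crystallographic group $\Pi\subset\Aff(N,J)$. The numbers $\nu(D)$ are the ramification indices of $N\to X$, and $f$ is induced by an expanding element of $\Aff(N,J)$.
\end{thm}

\begin{proof}
We construct a covering system in which $F$ is biholomorphic. Write $\Pi=\pi_1(X,\nu)=\pi_1(X^\circ)/K$, and take the Galois covering of $X^\circ$ with group $\Pi$. If $\pi_1(V,\nu)$ is finite, then over $V\cap X^\circ$ this covering is a disjoint union of finite ones. By the theorem of Grauert and Remmert \cite{GR}, each of them extends uniquely to a normal finite cover of $V$. The extensions glue to a connected normal space $Y$. The group $\Pi$ acts on it properly discontinuously, with quotient map $\pi\colon Y\to X$.

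By \eqref{eq:orbifold} and purity of the branch locus, $f$ is \'etale over $X^\circ$, and $X^1=f^{-1}(X^\circ)$ is contained in $X^\circ$. The connected covering $\pi^{-1}(X^1)\to X^1$ corresponds to a normal subgroup $K^1\subset\pi_1(X^1)$. It is generated by the conjugates of the $\nu(D)$-th powers of the meridians around all divisors $D\subset X\setminus X^1$.

By \eqref{eq:orbifold}, the map $f$ sends each of these generators to a generator of $K$ of the same kind. Conversely, each such generator of $K$ lifts to one of $K^1$. So $f_*K^1=K$, and there is a biholomorphism $F\colon\pi^{-1}(X^1)\to\pi^{-1}(X^\circ)$ with $\pi\circ F=f\circ\pi$. Over small open subsets of $X$, both $\pi$ and $f\circ\pi$ are disjoint unions of normal finite covers. By the uniqueness of such extensions, $F$ extends to an automorphism of $Y$. For $\gamma\in\Pi$ the map $F\gamma F^{-1}$ is a deck transformation of $\pi$, so $(Y,\Pi,F)$ is a covering system.

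Theorem \ref{thm:uniform} now gives all claims except the one about $\nu$. Let $\nu'(D)$ be the ramification index of $\pi$ over $D$. Since $\pi\circ F=f\circ\pi$, the function $\nu'$ also satisfies \eqref{eq:orbifold}. Let $Z\subset N$ be the preimage of the union of the finitely many divisors with $\nu'(D)\neq\nu(D)$. It is a proper closed subset, invariant under $\Gamma_1$ and $F^{-1}$. As $F$ is expanding, $\bigcup_kF^{-k}(\Gamma_1z)$ is dense for every $z\in N$. So $Z$ is empty.
\end{proof}

The complex nilmanifold in Theorem C is $\Gamma_1\backslash N$, and the finite group is $\Pi/\Gamma_1$.

\begin{rem}
If $X$ is bimeromorphic to a K\"ahler manifold, then so is its finite cover $\Gamma_1\backslash N$. This nilmanifold is then formal, and hence a torus \cite{Has}. In this way Theorem \ref{thm:singular} recovers the torus quotients of \cite{GKP,Men,Zho} for the singularities considered here, without Chern classes or Ricci-flat metrics.
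\end{rem}

\section{Examples}\label{sect:examples}

We close with three examples which show that the statements cannot be improved in the obvious ways.

\begin{exam}
For $n\geq2$, let $(\fn,J)$ have a basis $\alpha,\beta_1,\dots,\beta_{n-1}$ of $(1,0)$-forms with
\[
\mathrm d\alpha=0,\qquad\mathrm d\beta_1=\alpha\wedge\bar\alpha,\qquad\mathrm d\beta_{j+1}=(\alpha+\bar\alpha)\wedge\beta_j .
\]
This Lie algebra is $n$-step nilpotent. The basis dual to the real and imaginary parts has rational structure constants, so its exponentials generate a lattice. For a non-zero integer $k$, the automorphism given by $\alpha\mapsto k\alpha$ and $\beta_j\mapsto k^{j+1}\beta_j$ preserves $J$ and maps this lattice into itself. It is expanding for $k\geq2$. So every nilpotency class occurs in Theorem \ref{thm:manifolds}. For $n=2$ we get a Kodaira surface. For $n\geq3$, the quotient by the involution $k=-1$ is a singular example for Theorem \ref{thm:singular} with trivial $\nu$.
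\end{exam}

\begin{exam}
Let $A$ be a complex torus of dimension $n-1$. The map $(a,z)\mapsto(2a,z^2)$ of $A\times\mathbb P^1$ is ramified and has dominant topological degree. The fundamental group has rank $2n-2$, so the bound in Theorem \ref{thm:manifolds} is attained. Non-K\"ahler examples of case (ii) exist on Hopf manifolds \cite{Vu}.
\end{exam}

\begin{exam}
Pull back the twistor family of a flat hyperk\"ahler four-torus along a non-constant holomorphic map $E\to\mathbb P^1$ from an elliptic curve. The result is a non-K\"ahler threefold diffeomorphic to $E\times T^4$ \cite{Bla,Som}. Its fundamental group is abelian, so it is not a complex infra-nilmanifold. Fibrewise multiplication by $2$ is an \'etale endomorphism $f$ of degree $16$. The norms $\|(Df^m)^{-1}\|$ are bounded above and away from zero, so $d_2(f)=d_3(f)$. The strict inequality in our hypothesis is therefore necessary, even for \'etale maps of aspherical manifolds.
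\end{exam}

\begin{thebibliography}{GKP16}

\bibitem[Bla56]{Bla} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ec. Norm. Sup\'er. 73 (1956).

\bibitem[Bra21]{Bra} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[BD01]{BD} J.-Y.~Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm P^k(\mathbf C)$}, Publ. Math. IH\'ES 93 (2001).

\bibitem[DS10]{DS} T.-C.~Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in: Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010.

\bibitem[Fak03]{Fak} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem[Fra70]{Fra} J.~Franks, \emph{Anosov diffeomorphisms}, in: Global analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

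\bibitem[GR58]{GR} H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math. Ann. 136 (1958).

\bibitem[GKP16]{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[Gro81]{Gro} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).

\bibitem[Gue05]{Gue} V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. 161 (2005).

\bibitem[Has89]{Has} K.~Hasegawa, \emph{Minimal models of nilmanifolds}, Proc. Amer. Math. Soc. 106 (1989).

\bibitem[Lam99]{Lam} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem[MZ26]{MZ} S.~Matsumura and G.~Zhong, \emph{Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

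\bibitem[Men20]{Men} S.~Meng, \emph{Building blocks of amplified endomorphisms of normal projective varieties}, Math. Z. 294 (2020).

\bibitem[NZ10]{NZ} N.~Nakayama and D.-Q.~Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. 346 (2010).

\bibitem[OV10]{OV} L.~Ornea and M.~Verbitsky, \emph{Locally conformal K\"ahler manifolds with potential}, Math. Ann. 348 (2010).

\bibitem[Rag72]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Ros63]{Ros} H.~Rossi, \emph{Vector fields on analytic spaces}, Ann. of Math. 78 (1963).

\bibitem[Shu69]{Shu} M.~Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. 91 (1969).

\bibitem[SW80]{SW} N.~Sibony and P.-M.~Wong, \emph{Some results on global analytic sets}, in: S\'eminaire Lelong--Skoda, Lecture Notes in Math. 822, Springer, 1980.

\bibitem[Som75]{Som} A.~J.~Sommese, \emph{Quaternionic manifolds}, Math. Ann. 212 (1975).

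\bibitem[Vu19]{Vu} D.-V.~Vu, \emph{Equilibrium measures of meromorphic self-maps on non-K\"ahler manifolds}, arXiv:1901.04775.

\bibitem[Weh26]{Weh} K.~Wehler, \emph{Teichm\"uller and moduli spaces for complex nilmanifolds}, arXiv preprint, September 2026.

\bibitem[Zha26]{Zha} J.~Zhang, \emph{Holomorphic expanding maps}, arXiv:2610.01525.

\bibitem[Zho19]{Zho} G.~Zhong, \emph{Int-amplified endomorphisms of compact K\"ahler spaces}, arXiv:1910.03856.

\end{thebibliography}

\end{document}
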